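# Sampling-based sketches for tensors of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swartworth and Woodruff gave $\ell_0$ samplers and $\ell_1$ embeddings that apply to rank-one tensors with two or three modes in near-linear time. We give such sketches for any fixed number $q$ of modes. Our sampler has an optimal $O(\log n)$ rows and runs in input-sparsity time plus $n^\gamma$, for any $\gamma>0$. For unrestricted $q$, we give $\varepsilon$-accurate sampling and norm estimation with size subexponential in $q$. We also prove lower bounds for tree-structured sketches, which match our dependence on $q$ and show that Khatri–Rao sketches are strictly weaker.

## 1. Introduction

A linear sketch of $X\in\mathbb R^{[n]^q}$ is $SX$, where $S$ is a random matrix with $m$ rows, independent of $X$. Its *time* is the cost of computing $S(x_1\otimes\cdots\otimes x_q)$ from the factors. We count arithmetic operations and operations on hash values, which are tabulated when $S$ is drawn. We write nnz for the total number of nonzeros in the factors.

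Logarithms are binary, $n\ge2$ is a power of two, $q\ge2$, and $\delta\le1/4$. For a set $Q$ of indices, $X(Q)=\sum_{i\in Q}X_i$.

### Previous results

For $q=2,3$, Swartworth and Woodruff [SW] give:

- an $\ell_0$ sampler with $m=O(\log^2 n\log\frac1\delta(\log\log n+\log\frac1\delta))$;
- a constant-distortion $\ell_1$ embedding with $m=O(\log^4n+\log n\log^2\frac1\delta)$.

The time is $O(mn)$ for $q=2$ and $O(mn\log^2n)$ for $q=3$. For larger $q$, merging modes gives time $\tilde O(n^{\lceil q/3\rceil})$. They ask whether more modes can be handled quickly, whether the cost of $n$ per row can be avoided, and whether Khatri–Rao sketches (those with rank-one rows) can match their bounds.

For general $q$, the best result I know is by Li, Woodruff and Yasuda [LWY]. Their Kronecker sketch estimates $\|X\|_1$ within $1\pm\varepsilon$ using $2^{O(q^2)}(q\varepsilon^{-1}\log n)^{O(q)}$ rows, and their method extends to other measures. Their entrywise embedding can also be applied in each mode and followed by an ordinary embedding. For fixed $q$ this gives a fast $\ell_1$ embedding of distortion $q^{O(q)}$, so the novelty of Theorem 2 below lies in its parameters.

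Polynomial dependence on $q$ is known for $\ell_2$ sketches [A+]. It is also known for data-dependent $\ell_1$ estimation [BCFM], which does not give an oblivious sketch.

### New results

In Theorems 1 and 2, $\gamma\in(0,1]$ is arbitrary, the constants $c,C>0$ depend only on $\gamma$, and $q\le c\log n$.

**Theorem 1 ($\ell_0$ sampling).** There is a sketch with at most $C^q\log n\log\frac1\delta$ rows and time $C^q(\mathrm{nnz}+n^\gamma)\log\frac1\delta$ with the following property. For every $X\neq0$ with support $T$, there is an event of probability at least $1-\delta$ on which the decoder returns a pair $(i,X_i)$ with $i\in T$. Conditioned on this event:

- every $i\in T$ is returned with probability at most $C^q/|T|$;
- all but an $n^{-c}$ fraction of the $i\in T$ are returned with probability at least $C^{-q}/|T|$.

**Theorem 2 ($\ell_1$ embedding).** There is a sketch with $m\le C^q(\log n\log\frac1\delta)^{1+\gamma}$ rows and time $O(m(\mathrm{nnz}+n^\gamma))$ such that, for every $X$,
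$$\Pr[\|SX\|_1\ge\|X\|_1]\ge1-\delta,\qquad \Pr[\|SX\|_1\le C^q\|X\|_1]\ge0.95 .$$

Both theorems improve the rows and time of [SW] already for $q=2,3$. Theorem 1 differs from their guarantee in three ways:

- It has a small exceptional set of indices. Theorem 4(a) shows that fast tree-structured sketches cannot avoid this when $q\ge4$.
- Its uniformity constant is $C^q$ rather than 2. Theorem 3 achieves total variation error $\varepsilon$ with more rows.
- Its entries are integers rather than $0,\pm1$. Section 3 also gives a $0,\pm1$ version.

Fix a rooted binary tree whose leaves are the $q$ modes. A sketch has *width* at most $r$ if $S(x_1\otimes\cdots\otimes x_q)$ can be computed by a linear map at each leaf and a bilinear map at each internal node, with every output of dimension at most $r$. In particular $m\le r$. Khatri–Rao and Kronecker sketches have width $m$. The model also contains tensor-train sketches, the sketches of [A+] and [SW], and all sketches in this paper. Define
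$$\Lambda=\begin{cases}q\log(2\log n/q),&q\le\log n,\\ \sqrt{q\log n},&q>\log n.\end{cases}$$
In both cases $\sqrt q\le\Lambda\le2\sqrt{q\log n}$.

**Theorem 3 (accurate sampling and estimation, all $q$).** Let $p\in\{0,1\}$ and $0<\varepsilon<1/2$. For some $R=(2^\Lambda/\varepsilon)^{O(1)}$ there is a $0/1$ sketch with at most $R$ rows, width $R$, time $nR$ and decoding time $R$, from which one obtains:

- a $(1\pm\varepsilon)$-estimate of $\|X\|_p$, with probability at least $1-\varepsilon$;
- for $X\ne0$, an index $i$ whose law is within total variation distance $\varepsilon$ of $|X_i|^p/\|X\|_p$, where $0^0=0$. With probability at least $1-\varepsilon$ the value $X_i$ is also returned, exactly if $p=0$ and within a factor $1\pm\varepsilon$ if $p=1$.

Compared with [LWY], the factors $2^{O(q^2)}$ and $\varepsilon^{-O(q)}$ disappear. For fixed $\varepsilon$, the size is $n^{o(1)}$ for all $q=o(\log n)$, rather than $q=o(\sqrt{\log n})$, and it is always $2^{O(\sqrt{q\log n})}$. The same improvement applies to streaming independence testing (Section 5.4).

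For the lower bounds, let $\kappa\ge1$. Call a sketch and decoder a *$\kappa$-sampler* if the following holds for every real $X\ne0$ and every $U\subseteq\operatorname{supp}X$ with $|U|\le|\operatorname{supp}X|/\kappa$: with probability at least $1/2$, the output is a correct pair $(i,X_i)$ with $i\in\operatorname{supp}X\setminus U$. Theorem 1 gives a $4C^q$-sampler, while [SW] and Theorem 3 give $O(1)$-samplers. Put
$$\Phi(\Delta)=\begin{cases}(1+\lfloor\log_\Delta n\rfloor)^q,&\Delta\le n,\\ 2^{\lfloor (q/4)\log_\Delta n\rfloor},&\Delta>n.\end{cases}$$

**Theorem 4 (lower bounds).** Let $S$ have $m$ rows and width at most $r$ on a fixed tree.

**(a)** If, for every $X$, each pair $(i,X_i)$ with $X_i\ne0$ is returned with probability at least $\rho/\|X\|_0$, then $mr\ge\rho\, n^{\lceil q/3\rceil}/2$.

**(b)** A $\kappa$-sampler has $m\ge\Phi(\Delta)/(12q\kappa)$, where $\Delta=\lceil4q\kappa r\rceil^3$. Regardless of width, it has $m\ge q\ln n/(2\kappa)$.

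**(c)** If $\Pr[\|X\|_1\le\|SX\|_1\le\kappa\|X\|_1]\ge0.9$ for every $X$, then $\kappa=\Omega(\Phi(\Delta)/(q\log n))$. Here $\Delta=\lceil C'q\kappa r\log n\rceil^5$ and $C'$ is absolute.

Theorem 4 has four consequences.

1. For fixed $q$ and $\delta$, the row count of Theorem 1 is optimal among all linear sketches.
2. At width $n^{O(1)}$ with $q\le\log n$, samplers need $\kappa m\ge2^{\Omega(q)}/O(q)$ and embeddings need $\kappa\ge 2^{\Omega(q)}/O(q\log n)$.
3. An $O(1)$-sampler needs width $2^{\Omega(\Lambda)}$. So for $p=0$ and constant $\varepsilon$, Theorem 3 is optimal in this model up to the constant in the exponent.
4. For fixed $q$, a Khatri–Rao $O(1)$-sampler needs $\Omega((\log n/\log\log n)^q)$ rows. A Khatri–Rao $\ell_1$ embedding with polylogarithmically many rows has distortion $\Omega(\log^{q-1}n/(\log\log n)^q)$. This answers the third question of [SW].

## 2. Banded hashing

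We use hash functions in which each mode affects only a window of output bits, and consecutive windows overlap only slightly. This makes summation fast but destroys pairwise independence. However, if the windows follow the way the information in an index $i$ is spread over the modes, then the hash behaves almost pairwise independently as seen from $i$. There are few ways to place the windows, so we can try them all.

### 2.1 Construction

Fix an integer $b\ge1$, and put $B=2^b$ and $s=\lceil q\log n/b\rceil+1$. A *profile* is an integer sequence $0=\tau_0\le\tau_1\le\dots\le\tau_q\le s$. The number of profiles is
$$P=\binom{q+s}{q}\ge\max\{q+s,\,2^{\min(q,s)}\}.$$
We will always choose $b$ so that, for a sufficiently large absolute constant $C_0$,
$$B\ge P^{C_0}.\tag{1}$$

Identify $[n]$ with $\mathbb F_2^{\log n}$. A *seed* consists of independent uniformly random linear maps $M_1,\dots,M_q$ from $\mathbb F_2^{\log n}$ to bit strings, and an independent uniform bit string $v$. Positions in strings are numbered $1,2,\dots$, and only finitely many are used.

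For a profile $\tau$ and a *depth* $k\in[q]$, define the real intervals
$$W_j=(b(\tau_{j-1}-2),\,b(\tau_j+2)]\quad(j<k),\qquad W_k=(b(\tau_{k-1}-2),\,\infty).$$
Let $\Pi_j$ set to zero all positions outside $W_j$, and define
$$h_{\tau,k}(i)=v+\sum_{j\le k}\Pi_jM_ji_j\qquad(i\in[n]^q).$$
This depends on $\tau$ only through $\tau_1,\dots,\tau_{k-1}$.

A *cell* of level $\ell$ is a set $\{i:h_{\tau,k}(i)\text{ begins with }y\}$, where $y\in\mathbb F_2^\ell$. Let $\Gamma_{\tau,k,\ell}(i)$ be the cell containing $i$. The *sample* $Q_{\tau,\ell}$ is the cell with $k=q$ and $y=0^\ell$. Samples shrink as $\ell$ grows.

The set $\Gamma_{\tau,k,\ell}(i)$ depends on $M=(M_j)$ but not on $v$. Moreover,
$$\Pr[i\in Q_{\tau,\ell}\mid M]=2^{-\ell},\quad\text{and on this event }Q_{\tau,\ell}=\Gamma_{\tau,q,\ell}(i).\tag{2}$$

**Lemma 5.** A rank-one tensor can be summed:

- over a cell, in time $O(\mathrm{nnz}+qB^{12})$;
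- over each of $Q_{\tau,0},\dots,Q_{\tau,L}$, in total time $O(\mathrm{nnz}+qLB^{12})$;
- over the intersection of two cells with arbitrary seeds, in time $O(\mathrm{nnz}+qB^{24})$.

Each sum is a computation of width at most $B^{16}$ that combines the modes from left to right.

*Proof.* This is the syndrome trellis of coding theory [W]. For $1\le j<k$ let $O_j=(b(\tau_j-2),b(\tau_j+2)]$, and let $O_0=O_k=\emptyset$. A position of $W_j$ outside $O_{j-1}\cup O_j$ lies in no other window. Call it private to $j$.

Discard each entry $x_j(a)$ for which $M_ja$ differs from $y+v$ at a private position at most $\ell$. Add the remaining entries into at most $B^8$ buckets, according to the value of $M_ja$ on $O_{j-1}\cup O_j$.

Now process the modes in order. After mode $j<k$, the positions up to $b(\tau_j-2)$ are final and those beyond $b(\tau_j+2)$ are untouched. There are at most $B^4$ values of the partial hash on $O_j$. For each, keep the total weight of the partial indices that are correct at all final positions up to $\ell$. One step runs over at most $B^{12}$ state–bucket pairs. After mode $k$ all positions are final. Each later mode contributes the factor $\sum_ax_j(a)$.

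To treat all levels together, also bucket each entry by its first incorrect private position, and take suffix sums over that position. For two cells, use pairs of buckets and pairs of states. ∎

### 2.2 The collision bound

Let $\mu$ be a probability distribution on $[n]^q$. For $A\subseteq[q]$, write $\mu(i_A)$ for the probability of agreeing with $i$ on $A$. When $\mu(i)>0$, put $H_j(i)=-\log\mu(i_{\le j})$, so that $0=H_0\le\dots\le H_q$. Say that $\tau$ *fits $i$ at depth $k$* if $|b\tau_j-H_j(i)|\le b$ for all $j<k$.

**Lemma 6.** For each $k$ there is a function $\mathrm{err}_k\ge0$ on $[n]^k$, with total sum at most $32P^2/B$, such that whenever $\tau$ fits $i$ at depth $k$ and $\ell\ge H_k(i)$,
$$\mathbb E\,\mu\{u\in\Gamma_{\tau,k,\ell}(i):u_{\le k}\ne i_{\le k}\}\le2^{-\ell}+\mathrm{err}_k(i_{\le k}).$$

*Proof.* For $A\subseteq[k]$ let $W_A=\bigcup_{j\in A}W_j$. The *closure* of $A$ is $\{j:W_j\subseteq W_A\}$, and it has the same union of windows as $A$. A closed set is determined by $W_A$, which is a union of some of the $s+5$ intervals $(b(t-1),bt]$ for $-1\le t\le s+2$, and $(b(s+2),\infty)$. So each profile has at most $\min(2^q,2^{s+5})\le32P$ closed sets. Let $\mathcal A$ be the family of nonempty sets that are closed for some profile. Then $|\mathcal A|\le32P^2$.

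Define
$$\nu_A(i_{\le k})=\mu(i_{[k]\setminus A})\prod_{j\in A}\mu(i_j\mid i_{<j}),\qquad \mathrm{err}_k=B^{-1}\sum_{A\in\mathcal A}\nu_A,$$
choosing arbitrary conditional distributions after prefixes of probability zero. Each $\nu_A$ sums to 1. To see this, fix the coordinates outside $A$ and sum out those in $A$ from last to first, which leaves $\mu(i_{[k]\setminus A})$. This proves the bound on the sum of $\mathrm{err}_k$.

Now let $u_{\le k}\ne i_{\le k}$, and let $A$ be the closure of $\{j\le k:u_j\ne i_j\}$. The strings $M_j(u_j-i_j)$ with $u_j\neq i_j$ are independent and uniform. Hence the difference of the two hashes is uniform on the positions in $W_A$ and zero elsewhere. Writing $|\cdot|$ for length,
$$\Pr[u\in\Gamma_{\tau,k,\ell}(i)]=2^{-|W_A\cap(0,\ell]|}.\tag{3}$$
The indices $u$ with $(0,\ell]\subseteq W_A$ contribute at most $2^{-\ell}$ in total.

For any other $u$, choose $z\in(0,\ell]\setminus W_A$ and let $E=\bigcup_{j\in A}[H_{j-1}(i),H_j(i)]\subseteq[0,\ell]$. Since $\tau$ fits $i$, the set $W_A$ contains every point at distance less than $b$ from $E$. Start at a point of $E$ nearest to $z$ and move a distance $b$ toward $z$. The open interval traversed lies in $W_A\cap(0,\ell]$ and is disjoint from $E$. So (3) is at most
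$$2^{-b-|E|}=B^{-1}\prod_{j\in A}\mu(i_j\mid i_{<j}).$$
The indices $u$ that give the set $A$ agree with $i$ on $[k]\setminus A$, so their mass is at most $\mu(i_{[k]\setminus A})$. They therefore contribute at most $\nu_A(i_{\le k})/B$. Sum over $A$. ∎

Call $i$ *typical* if $H_q(i)\le sb$ and $\mathrm{err}_k(i_{\le k})\le B^{-1/2}\mu(i_{\le k})$ for all $k$. An index with $H_q(i)>sb$ has mass below $n^{-q}/B$. Hence, by (1),
$$\mu(\text{atypical indices})\le B^{-1}+32qP^2B^{-1/2}\le B^{-1/4}.\tag{4}$$
Every typical $i$ has a profile that fits it at all depths, namely $\tau_j=\lfloor H_j(i)/b\rfloor$.

Say that $i\in\operatorname{supp}\mu$ *dominates* $Q$ if $i\in Q$ and $\mu(Q\setminus\{i\})\le\mu(i)/2$. At most one index dominates a given set.

**Corollary 7.** Let $i$ be typical and let $\tau$ fit $i$ at depth $k$.

**(a)** If $k=q$ and $\ell\ge H_q(i)+3$, then $i$ dominates $Q_{\tau,\ell}$ with probability at least $2^{-\ell-1}$.

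**(b)** For every $\ell\ge0$, we have $\mathbb E\,\mu(\Gamma_{\tau,k,\ell}(i))\le6\max(2^{-\ell},2^{-H_k(i)})$.

*Proof.* (a) The rest of the cell of $i$ has expected mass at most $(1/8+B^{-1/2})\mu(i)\le\mu(i)/4$. Apply Markov's inequality and (2).

(b) For $\ell\ge H_k(i)$, Lemma 6 gives the bound $3\cdot2^{-H_k(i)}$. For smaller $\ell$, start from level $\lceil H_k(i)\rceil$. By (3), lowering the level by one at most doubles each collision probability. ∎

## 3. Proof of Theorem 1

In this section and the next, take $b=\lfloor\gamma\log n/13\rfloor$. Then $s=O(q/\gamma)$ and $P=2^{O_\gamma(q)}$, so (1) holds if $c$ is small enough. Let $K=|T|$ and let $\mu$ be uniform on $T$. By (4), at most an $n^{-c}$ fraction of $T$ is atypical. We follow the usual scheme of subsampling and one-sparse recovery [CF].

**The sketch.** Draw two batches of $t=\Theta(P^2\log\frac1\delta)$ independent pairs, each consisting of a uniform profile and a seed. For each pair and each level $0\le\ell\le q\log n+3$, let $Z=X1_{Q_{\tau,\ell}}$ and store
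$$Y=\sum_uZ_u,\qquad \sum_u u_jZ_u\quad(j\in[q]),\qquad \sum_u g_1(u_1)\cdots g_q(u_q)Z_u .$$
Here $u_j$ is read as an integer, and the $g_j(a)$ are independent and uniform in $[\lceil3qm/\delta\rceil]$, where $m$ is the number of rows. All the multipliers have rank one. So Lemma 5 gives the stated time, and the row count is as claimed.

**Singleton test.** Accept if $Y\ne0$, the ratios $\sum_u u_jZ_u/Y$ form an index $i$, and the last measurement equals that of $Y1_{\{i\}}$. A one-sparse $Z$ is always recovered. Any other $Z$ is accepted only if a nonzero polynomial of degree $q$ vanishes at $g$. By the Schwartz–Zippel lemma, whatever the samples are, all tests are correct with probability at least $1-\delta/3$. We first analyse the decoder with perfect tests.

**The decoder.** Let $\hat\ell$ be the largest level at which at least a $1/(128P)$ fraction of the first batch are singletons. Return the first singleton at level $\hat\ell$ in the second batch.

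**Analysis.** Put $\ell_-=\lceil\log K\rceil+3$ and $\ell_+=\ell_-+\lceil\log P\rceil+5$. For $\ell\ge\ell_-$, let $\pi_i(\ell)=\Pr[Q_{\tau,\ell}\cap T=\{i\}]$ with $\tau$ uniform. Always $\pi_i(\ell)\le2^{-\ell}$. For typical $i$, Corollary 7(a) gives $\pi_i(\ell)\ge2^{-\ell}/(2P)$. Therefore
$$K2^{-\ell}/(4P)\le\pi(\ell):=\sum_i\pi_i(\ell)\le K2^{-\ell}.$$

At level $\ell_-$, a singleton has probability at least $1/(64P)$. At level $\ell_+$, a sample meets $T$ with probability at most $1/(256P)$. By Chernoff bounds and nesting, $\ell_-\le\hat\ell<\ell_+$ with probability at least $1-\delta/3$. In that case $\pi(\hat\ell)=\Omega(P^{-2})$, so the second batch contains a singleton with probability at least $1-\delta/3$.

Given $\hat\ell$ and these two events, the output is $i$ with probability $\pi_i(\hat\ell)/\pi(\hat\ell)$. This is at most $4P/K$ for every $i$, and at least $1/(2PK)$ for typical $i$. Finally, condition on all tests being correct. That event has probability at least $1/2$ for every choice of samples, so the probabilities change by a factor of at most 2. ∎

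**Entries in $\{0,\pm1\}$.** Replace each $u_j$ by its bits. Replace $g$ by $O(2^q\log(m/\delta))$ random rank-one sign tensors, each of which detects a nonzero tensor with probability at least $2^{-q}$, as in [SW]. For fixed $q$ this gives $O(\log n\log\frac1\delta\log\frac n\delta)$ rows, still fewer than in [SW]. The time grows by a factor $O(\log\frac n\delta)$.

## 4. Proof of Theorem 2

We use the multilevel design of [VZ], with widely spaced levels as in [LWY, MOW]. Put
$$\lambda=\lceil\gamma\log(\log n\log\tfrac1\delta)\rceil,\qquad t=\lceil2^{\lambda+8}\ln\tfrac1\delta\rceil.$$
The levels are the multiples of $\lambda$ in $[0,sb+\lambda+3]$. Their number is $J=O(q\log n)$.

For each profile $\tau$ and level $\ell$, take $t$ independent rows $(2^\ell/t)\,\sigma1_{Q_{\tau,\ell}}$, where $\sigma$ is a tensor product of $q$ uniform sign vectors. All $m=tPJ$ rows are independent. The row count is as claimed, and Lemma 5 gives the time. Normalize $\|X\|_1=1$ and let $\mu(i)=|X_i|$.

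**Contraction.** Assign each typical $i$ to a fitting profile and to the level in $[H_q(i)+3,H_q(i)+3+\lambda)$. For a row of type $(\tau,\ell)$, let $\zeta=2^\ell\mu(i)/(2t)$ if an index $i$ assigned to $(\tau,\ell)$ dominates its sample, and let $\zeta=0$ otherwise. The measurement of that row has absolute value at least $\zeta$.

The variables $\zeta$ are independent and at most $2^{\lambda+2}/t$. By Corollary 7(a), their total expectation is at least $\sum_{i\text{ typical}}\mu(i)/4\ge1/8$. A Chernoff bound gives
$$\Pr[\|SX\|_1<1/16]\le\exp(-t/2^{\lambda+8})\le\delta.$$

**Dilation.** At level $\ell$, call $i$ *large* if $2^\ell\mu(i)>200tP$, *small* if $2^\ell\mu(i)<(PJ)^{-2}$, and *medium* otherwise.

- Summing a geometric series, the probability that any sample contains an index that is large at its level is at most $tP\sum_i2\mu(i)/(200tP)=0.01$.
- The entries of $\sigma$ are pairwise uncorrelated. So the small indices contribute to one row an expected absolute value of at most $t^{-1}(2^\ell\sum_{i\text{ small}}\mu(i)^2)^{1/2}\le1/(tPJ)$. Their expected total over all rows is at most 1.
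- Each $i$ is medium at no more than $1+\log(200tP^3J^2)/\lambda=O_\gamma(q)$ levels. At each such level its expected contribution is at most $P\mu(i)$.

By Markov's inequality, $\|SX\|_1=O_\gamma(qP)$ with probability at least $0.95$. Multiply $S$ by 16. ∎

## 5. Proof of Theorem 3

The distortion above arises because several profiles may capture the same index. We remove it by giving every index one canonical profile that the decoder can verify.

**Parameters.** Suppose first that $q\le\log n$, and take $b=\lceil C_1(\Lambda+\log\frac1\varepsilon)\rceil\ge q$. Then $s\le\log n+1$, so $P\le(3e\log n/q)^q=2^{O(\Lambda)}$ uniformly in $C_1\geq 1$. For large $C_1$ we get $B\ge(P/\varepsilon)^{C_0}$. It therefore suffices to achieve $R=B^{O(1)}$.

If $q>\log n$, merge consecutive modes into groups of $\lceil\sqrt{q/\log n}\,\rceil$, padding the last group with zeros. The new parameters satisfy $q'\le\log n'\le2\sqrt{q\log n}$. Each merged factor can be expanded in time $2^{O(\Lambda)}$, and the new value of $\Lambda$ is $O(\sqrt{q\log n})$. So the first case applies.

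Let $w(x)=|x|^p$, $\|Z\|=\sum_iw(Z_i)$ and $\mu(i)=w(X_i)/\|X\|$. The function $w$ is even and subadditive. We may assume $X\neq0$, since a zero sketch is decoded as norm zero. We obtain error $O(\varepsilon)$ for small $\varepsilon$ and rescale at the end.

### 5.1 A rough estimator

**Lemma 8.** There is a sketch with $O(Psb\log\frac1\eta)$ rows, each the indicator of a cell, and an estimator $N$ such that, for every $Z$, with probability at least $1-\eta$,
$$\|Z\|\le N(Z)\le B^{1/4}\|Z\|.\tag{5}$$

*Proof.* Take independent samples $Q_{\tau,\ell}$ for all $\tau$ and $0\le\ell\le sb+3$. Let $N_0=\sum_{\tau,\ell}2^\ell w(Z(Q_{\tau,\ell}))$. Then $\mathbb EN_0\le P(sb+4)\|Z\|$.

For $Z\neq0$, apply Section 2 to the distribution $w(Z_i)/\|Z\|$. Assign each typical $i$ to a fitting profile and to the level $\lceil H_q(i)\rceil+3$. If a sample is dominated by an index assigned to it, then $N_0\ge\|Z\|$. These events are independent across samples. By Corollary 7(a), their probabilities sum to at least $1/64$.

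Hence the sum of 200 independent copies of $N_0$ lies between $\|Z\|$ and $2000P(sb+4)\|Z\|\le B^{1/4}\|Z\|$ with probability at least $0.85$. Take the median of $O(\log\frac1\eta)$ such sums. ∎

Draw this rough sketch once, and store it for $X$. The decoder will evaluate $N$ only on a list of $B^{O(1)}$ tensors that is independent of the rough sketch. With $\eta=B^{-O(1)}$, (5) holds on the whole list with probability at least $1-\varepsilon$.

We may therefore analyse an idealized decoder in which $N(Z)$ is clipped to the interval (5) for every $Z$. It agrees with the real decoder with probability at least $1-\varepsilon$. Condition on the rough sketch, so that $N$ is a fixed function satisfying (5) everywhere. Put $\hat\mu(\Gamma)=N(X1_\Gamma)/N(X)$. This is within a factor $B^{1/4}$ of $\mu(\Gamma)$.

### 5.2 The canonical profile

Given a seed, define a profile $\hat\tau=\hat\tau(i)$ for every index $i$, one coordinate at a time. Let $\hat\tau_k$ be the least $t\in\{\hat\tau_{k-1},\dots,s\}$ such that
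$$\hat\mu\big(\Gamma_{\hat\tau,k,(t+1)b}(i)\big)\ge B^{-t-1/2},\tag{6}$$
or $s$ if there is none. The cell in (6) involves only $\hat\tau_1,\dots,\hat\tau_{k-1}$, so this is well defined. Note that $\hat\tau(i)$ depends on $M$ but not on $v$. The rule is in the spirit of assigning an item to the first level at which it looks heavy [BGKS].

Write $\ell(\tau)=(\tau_q+2)b$.

**Lemma 9.** If $i$ is typical, then with probability at least $1-\varepsilon$ over $M$ we have $|b\hat\tau_k-H_k(i)|\le b$ for all $k$, and
$$\mu\big(\Gamma_{\hat\tau,q,\ell(\hat\tau)}(i)\setminus\{i\}\big)\le B^{-1/3}\mu(i).\tag{7}$$

*Proof.* Write $H_k=H_k(i)$. For each triple $(\tau,k,t)$ such that $\tau$ fits $i$ at depth $k$, Corollary 7(b) gives
$$\mu(\Gamma_{\tau,k,(t+1)b}(i))<B^{1/4}\max(B^{-t-1},2^{-H_k})\tag{8}$$
except with probability $6B^{-1/4}$.

For each $\tau$ with $|b\tau_k-H_k|\le b$ for all $k\le q$, we have $\ell(\tau)\ge H_q+b$. Lemma 6 then gives (7), with $\tau$ in place of $\hat\tau$, except with probability $2B^{-1/6}$. The total failure probability is at most $8P^3B^{-1/6}\le\varepsilon$.

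Suppose no failure occurs. We show by induction that $H_k/b-1<\hat\tau_k\le\lceil H_k/b\rceil$. By the induction hypothesis, $\hat\tau$ fits $i$ at depth $k$, and $\hat\tau_{k-1}\le\lceil H_k/b\rceil\le s$.

If $(t+1)b\le H_k$, then (8) shows that (6) fails. If $tb\ge H_k$, then the cell has mass at least $2^{-H_k}\ge B^{-t}$, so (6) holds. This completes the induction, and (7) follows. ∎

### 5.3 Sampling and estimation

A *trial* draws a fresh seed and a uniform profile $\tau$. Put $\ell=\ell(\tau)$ and $Q=Q_{\tau,\ell}$. The trial stores:

- $Y=X(Q)$;
- for each of the $q\log n$ index bits, the sums of $X$ over the two parts into which that bit splits $Q$;
- the rough sketch of $X1_Q$;
- the rough sketch of $X1_\Gamma$, for every $k$, every $t\le\tau_k$, and every cell $\Gamma$ of $h_{\tau,k}$ of level $(t+1)b$ whose string $y$ is zero outside its last $3b$ positions.

The decoder forms a candidate $i$ by choosing, for each bit, the part whose sum has the larger $w$-value. It then checks three conditions:

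1. $i\in Q$ and $Y\ne0$;
2. $N(X1_Q-Y1_{\{i\}})\le\varepsilon\,w(Y)$;
3. $\hat\tau(i)=\tau$.

If all hold, it outputs $(i,Y)$ with probability $\min\{1,\,2^\ell w(Y)/(2B^3N(X))\}$.

Condition 2 can be checked by linearity. For condition 3, run the definition of $\hat\tau(i)$ and stop at the first disagreement with $\tau$. This uses only cells $\Gamma_{\tau,k,(t+1)b}(i)$ with $t\le\tau_k$. The strings $h_{\tau,k}(i)$ and $h_{\tau,q}(i)$ agree up to position $b(\tau_k-2)$, and both vanish there because $i\in Q$. So all the required cells were stored.

Let $a_i$ be the probability that a trial outputs $i$, and put $D=2PB^3N(X)$.

**Upper bound for every $i$.** Conditions 1 and 2 give $w(X_i-Y)\le\varepsilon w(Y)$. Thus $Y$ has the required accuracy, and $w(Y)\le w(X_i)/(1-\varepsilon)$. Since $\hat\tau(i)$ depends only on $M$, (2) gives
$$a_i\le\frac1P\sum_\tau\Pr[\hat\tau(i)=\tau]\;2^{-\ell(\tau)}\,\frac{2^{\ell(\tau)}w(X_i)}{(1-\varepsilon)\,2B^3N(X)}=\frac{w(X_i)}{(1-\varepsilon)D}.$$

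**Lower bound for typical $i$.** Suppose the event of Lemma 9 holds, $\tau=\hat\tau(i)$ and $i\in Q$. By (7), the candidate is $i$ and $w(Y)=(1\pm B^{-1/3})w(X_i)$. Also
$$N(X1_Q-Y1_{\{i\}})\le B^{1/4}\cdot2B^{-1/3}w(X_i)\le\varepsilon w(Y).$$
So all checks pass. Since $\ell\le H_q(i)+3b$, we have $2^\ell w(Y)\le2B^3\|X\|$, and the output probability is not truncated at 1. The same calculation now gives $a_i\ge(1-\varepsilon)^2w(X_i)/D$.

**Conclusion.** Together with (4), these bounds give
$$\sum_i|Da_i-w(X_i)|=O(\varepsilon)\|X\|.$$
So a trial produces an output with probability $(1\pm O(\varepsilon))\|X\|/D\ge B^{-4}$. Given that it does, the law of the output is within $O(\varepsilon)$ of $\mu$.

Run $B^5$ independent trials. Return the first output as the sample. Return $D$ times the fraction of trials with an output as the estimate. By Chebyshev's inequality, that fraction is within a factor $1\pm\varepsilon$ of its mean, and in particular is nonzero, except with probability $1/(B\varepsilon^2)\le\varepsilon$.

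There are $B^{O(1)}$ rows. Each is the indicator of an intersection of at most two cells, possibly multiplied by a rank-one $0/1$ tensor. Lemma 5 gives the time and the width, and decoding takes time $B^{O(1)}$. ∎

### 5.4 Independence testing

Consider a stream of $L\geq2$ tuples from $[n]^q$, with count tensor $F$ and marginal count vectors $f_j$. Maintain $SF$ and the bucket sums of Lemma 5 for each $f_j$. At the end, these determine $S(L^{q-1}F-f_1\otimes\cdots\otimes f_q)$. The seeds have $B^{O(1)}$ bits. (If $q>\log n$, store the $f_j$ themselves.)

Hence the $\ell_1$ distance between the empirical distribution and the product of its marginals can be $(1\pm\varepsilon)$-approximated in one pass with $(2^\Lambda/\varepsilon)^{O(1)}\log L$ bits. This improves the bound $2^{O(q^2)}(q\varepsilon^{-1}\log n)^{O(q)}$ of [LWY], which is stated for $L=n^{O(q)}$.

## 6. Proof of Theorem 4

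For $A\subseteq[q]$, let $V_A$ be the span of the functions $f(\cdot,u)$ on $[n]^A$, where $f$ is a row of $S$ and $u\in[n]^{A^c}$. Identify each tree node with its set of leaves.

If $A$ is a node and the factors outside $A$ are fixed, the sketch is a linear function of the vector computed at $A$. So $\dim V_A\le r$. Each row, viewed as an $[n]^A\times[n]^{A^c}$ matrix, then has rank at most $r$. Thus
$$\dim V_A\le r,\qquad\dim V_{A^c}\le mr\le r^2,\qquad\dim V_{[q]}\le m.\tag{9}$$

Call $i\in W\subseteq[n]^q$ *isolated in $W$* if some $f$ in the row space has $f(i)=1$ and vanishes on $W\setminus\{i\}$.

**Lemma 10.** Let $X$ have independent Gaussian entries on $W$ and vanish elsewhere. Almost surely, if the decoder returns a correct pair $(i,X_i)$ with $i\in W$, then $i$ is isolated in $W$.

*Proof.* Fix $S$ and the decoder's coins. If $i$ is not isolated, there is $Z\in\ker S$ supported on $W$ with $Z_i\ne0$. The output is constant along each line $X+\mathbb RZ$, so it equals the correct pair for $i$ at no more than one point of that line. Apply Fubini's theorem. ∎

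### 6.1 Part (a)

Some node $A$ has $q/3\le|A|\le2q/3$. View tensors as $[n]^A\times[n]^{A^c}$ matrices, and restrict to a $K\times K$ submatrix, where $K=n^{\lceil q/3\rceil}$. The *cross* of $(x,y)$ is the union of row $x$ and column $y$. By Lemma 10, each $(x,y)$ is isolated in its cross with probability at least $\rho/(2K)$. So the expected number of such pairs is at least $\rho K/2$.

Now fix $S$, and suppose $(x,y)$ is isolated in its cross. Then $1_{\{x\}}$ lies in the restriction of $V_A$, which leaves at most $r$ choices for $x$. Also $1_{\{y\}}$ lies in the span of the $m$ measurements restricted to row $x$, which leaves at most $m$ choices for $y$ given $x$. Hence $mr\ge\rho K/2$. ∎

### 6.2 A family of test sets

Put $u=\lceil\log_n\Delta\rceil$. While at least $u$ leaves are unassigned, choose a lowest node $A_t$ having at least $u$ unassigned leaves, and assign those leaves to a new group $G_t$. Then $u\le|G_t|<2u$.

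The number $d$ of groups equals $q$ if $u=1$, and is at least $\lfloor q/(2u)\rfloor$ in general. Each $A_t$ is the union of $G_t$ and some earlier groups. Let $G_0$ be the set of leftover leaves.

A *shape* is a vector $a\in\{0,\dots,\lfloor u\log_\Delta n\rfloor\}^d$. There are at least $\Phi(\Delta)$ shapes. Given a shape, let $T=T_0\times\cdots\times T_d$, where the $T_t\subseteq[n]^{G_t}$ are independent uniform subsets of size $\Delta^{a_t}$, with $a_0=0$. Put $K=|T|$. Each index belongs to $T$ with probability $K/n^q$.

Let $\mathcal F$ consist of $[q]$, the sets $A_t$ and their complements. For $A\in\mathcal F$, let $T_A$ be the projection of $T$ onto $A$, and let $K_A=|T_A|$. Then $K=K_AK_{A^c}$. Looking at the first coordinate in which two shapes differ gives:

$(\ast)$ *For two distinct shapes, there is a $t$ for which their values of $K_{A_t}$ differ by a factor of at least $\Delta$.*

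### 6.3 Part (b)

For each $A\in\mathcal F$, draw an independent sequence $z^A_1,z^A_2,\dots$ of uniform points of $[n]^A$. For $x\in[n]^A$, let $\theta_A(x)$ be the least $j\ge0$ such that every function in $V_A$ vanishing at $z^A_1,\dots,z^A_j$ also vanishes at $x$.

Fix $S$ and let $x$ be uniform. Then $\Pr[\theta_A(x)>j]$ is the probability that evaluation at $z^A_{j+1}$ is linearly independent of the previous evaluations. Summing over $j$ gives
$$\mathbb E[\theta_A(x)\mid S]=\dim V_A.\tag{10}$$

Put $\eta=1/(3q\kappa)$. Fix a shape and define
$$U=\bigcup_{A\in\mathcal F}\{z^A_j:j\le\eta K_A\}\times T_{A^c}.$$
Then $|U|\le(2q+1)\eta K\le K/\kappa$. Run the sampler on a Gaussian tensor supported on $T\cup U$. By Lemma 10, with probability at least $1/2$ some $i\in T\setminus U$ is isolated in $T\cup U$. If $f$ isolates $i$, then the function $f(\cdot,i_{A^c})$ shows that $\theta_A(i_A)>\eta K_A$, for every $A\in\mathcal F$.

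From now on let $i$ be uniform in $[n]^q$, and write $\theta_A=\theta_A(i_A)$. Since $T$ is independent of $S$ and of the sequences, the previous paragraph gives
$$\Pr[\theta_A>\eta K_A\text{ for all }A\in\mathcal F]\ge1/(2K).\tag{11}$$

For $A=A_t$, the variables $\theta_A$ and $\theta_{A^c}$ are independent given $S$. By (9), (10) and Markov's inequality,
$$\Pr[\theta_A>\Delta\eta K_A\text{ and }\theta_{A^c}>\eta K_{A^c}]\le\frac{r^3}{\Delta\eta^2K}\le\frac1{4qK}.$$
Subtracting these $d\le q$ events from (11), we find that the event
$$E_a=\{\theta_{[q]}>\eta K,\text{ and }\eta K_{A_t}<\theta_{A_t}\le\Delta\eta K_{A_t}\text{ for all }t\}$$
has probability at least $1/(4K)$.

By $(\ast)$, the events $E_a$ are disjoint. Each contributes at least $\eta/4$ to $\mathbb E\theta_{[q]}$. Therefore
$$m\ge\mathbb E\theta_{[q]}\ge\eta\,\Phi(\Delta)/4=\Phi(\Delta)/(12q\kappa).$$

For the bound without a width restriction, use $\mathcal F=\{[q]\}$, $\eta=1/\kappa$, and a uniform $K$-subset $T$. Then (11) holds for every $K\le n^q$, so
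$$m\ge\mathbb E\theta_{[q]}\ge\frac1\kappa\sum_{K\le n^q}\Pr[\theta_{[q]}>K/\kappa]\ge\frac{q\ln n}{2\kappa}.\qquad∎$$

### 6.4 Part (c)

Let $\omega(i)$ be the $\ell_1$ norm of column $i$ of $S$, and let $\bar\omega$ be the average of these norms. We show that $\bar\omega$ is small, and then that each shape needs its own constant share of it.

**The average is small.** As in [LWY], test $S$ on a tensor $X$ with independent standard Cauchy entries. Truncation and Markov's inequality give $\|X\|_1=O(n^q\,q\log n)$ with probability at least $0.99$.

The measurement by a row $f$ is $\|f\|_1$ times a standard Cauchy variable, whose absolute value is below $0.01$ with probability less than $0.01$. By Markov's inequality, with probability at least $0.98$ the rows where this happens carry at most half of $\sum_f\|f\|_1=n^q\bar\omega$. In that case $\|SX\|_1\ge n^q\bar\omega/200$.

Hence, for some $D=O(\kappa q\log n)$, the event $\mathcal G=\{\bar\omega\le D\}$ has probability at least $0.87$.

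**Factoring the column norms.** Define
$$\alpha_A(x)=\sup_{0\ne f\in V_A}\frac{|f(x)|}{\mathbb E_y|f(y)|},$$
with $y$ uniform in $[n]^A$, and with $\alpha_A=0$ if $V_A=0$. By Auerbach's lemma, $V_A$ with the norm $\mathbb E|f|$ has a basis of unit vectors $f_j$ whose coordinate functionals have norm 1. So $\alpha_A\le\sum_j|f_j|$, and $\mathbb E_x\alpha_A(x)\le\dim V_A\le r^2$. Applying the definition to a row, first on $A$ and then on $A^c$, and summing over rows gives
$$\omega(i)\le\bar\omega\,\alpha_A(i_A)\,\alpha_{A^c}(i_{A^c}).\tag{12}$$

**Each shape needs its own share.** Put $\beta=20qr^2$ and $\beta'=400mD$. For a shape $a$, let $F_a$ be the set of indices $i$ such that $\omega(i)>K/\beta'$ and $\alpha_A(i_A)\le\beta K_A$ for all $A$ of the form $A_t$ or $A_t^c$.

Let $X$ have independent uniform signs on $T$ and vanish elsewhere. Each of the following events has probability at most $0.1$.

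- $\|SX\|_1<K$. This is the hypothesis on $S$.
- Some $i\in T$ violates one of the conditions on $\alpha_A$. This follows from Markov's inequality, since $\mathbb E\sum_{x\in T_A}\alpha_A(x)\le r^2K_A$.
- $\mathcal G$ holds and $\|SX'\|_1>K/2$, where $X'$ is the part of $X$ on indices with $\omega(i)\le K/\beta'$. Indeed, on $\mathcal G$,
$$\mathbb E[\|SX'\|_1^2\mid S]\le m\,\mathbb E[\|SX'\|_2^2\mid S]\le m\cdot K\bar\omega\cdot K/\beta'\le K^2/400.$$

So with probability at least $1/2$, the event $\mathcal G$ holds and $\sum_{i\in T\cap F_a}\omega(i)\ge K/2$. Averaging over $T$ gives
$$\mathbb E\Big[1_{\mathcal G}\;n^{-q}\sum_{i\in F_a}\omega(i)\Big]\ge\frac14.\tag{13}$$

On $\mathcal G$, (12) shows that every $i\in F_a$ satisfies
$$K_{A_t}/(D\beta\beta')<\alpha_{A_t}(i_{A_t})\le\beta K_{A_t}\quad\text{for all }t.$$
For large $C'$ we have $\Delta\ge D\beta^2\beta'$, so by $(\ast)$ the sets $F_a$ are disjoint. Summing (13) over all shapes gives $D\ge\Phi(\Delta)/4$. ∎

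### 6.5 The consequences

Consequence 1 is the second bound in (b). For consequence 2, we may assume $\kappa\le n$, so that $\Delta=n^{O(1)}$. For consequence 4, we have $r=m$ and may assume that $m$ and $\kappa$ are polylogarithmic, so that $\log\Delta=O(\log\log n)$.

For consequence 3, part (b) gives $\Phi(\Delta)\le12q\kappa r\le\Delta$. Put $x=\log\Delta$.

- If $\Delta\le n$, then $2^{x/q}\ge\max(2,\log n/x)$. Hence $q\le x\le\log n$, and $y=x/q$ satisfies $8^y\ge2y2^y\ge2\log n/q$. So $x\ge\Lambda/3$.
- If $\Delta>n$, then $x+1\ge q\log n/(4x)$. So $x=\Omega(\sqrt{q\log n})=\Omega(\Lambda)$.

Since $q\le\Lambda^2$ and $\kappa=O(1)$, it follows that $r\ge2^{\Omega(\Lambda)}$ once $\Lambda$ exceeds a constant. ∎

One question remains open: can the accuracy of Theorem 3 be achieved with the $O_q(\log n)$ rows of Theorem 1, in near-linear time?

## References

[A+] T. Ahle, M. Kapralov, J. Knudsen, R. Pagh, A. Velingker, D. Woodruff, A. Zandieh. Oblivious sketching of high-degree polynomial kernels. SODA 2020.

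[BCFM] A. Bhattacharyya, G. Cormode, Y. Fu, K. Meel. Total variation distance estimation through domain reduction. arXiv:2609.18707, 2026.

[BGKS] L. Bhuvanagiri, S. Ganguly, D. Kesh, C. Saha. Simpler algorithm for estimating frequency moments of data streams. SODA 2006.

[CF] G. Cormode, D. Firmani. A unifying framework for $\ell_0$-sampling algorithms. Distributed and Parallel Databases, 2014.

[LWY] Y. Li, D. Woodruff, T. Yasuda. Exponentially improved dimensionality reduction for $\ell_1$: subspace embeddings and independence testing. COLT 2021. arXiv:2104.12946.

[MOW] A. Munteanu, S. Omlor, D. Woodruff. Almost linear constant-factor sketching for $\ell_1$ and logistic regression. ICLR 2023. arXiv:2304.00051.

[SW] W. Swartworth, D. Woodruff. Fast sampling-based sketches for tensors. ICML 2024. arXiv:2406.06735.

[VZ] E. Verbin, Q. Zhang. Rademacher-sketch: a dimensionality-reducing embedding for sum-product norms, with an application to earth-mover distance. ICALP 2012.

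[W] J. K. Wolf. Efficient maximum likelihood decoding of linear block codes using a trellis. IEEE Transactions on Information Theory, 1978.
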